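# Root separation for Kac polynomials with finite variance or heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michelen and Yakir proved that the distances between the roots of a Kac polynomial of degree $n$ with centred sub-Gaussian coefficients, multiplied by $n^{5/4}$, converge to a Poisson process. We prove this for every coefficient law in the domain of attraction of the normal law, jointly with the positions of the close pairs. We then show that the scale $n^{-5/4}$ persists throughout Feller's class, which contains every stable domain of attraction. In that class the subsequential limits are explicit Cox processes, and a Poisson limit holds if and only if the law is attracted to the normal law.

## 1. Introduction

Let $\xi,\xi_0,\xi_1,\dots$ be i.i.d. non-constant real random variables, and let
$$f_n(z)=\sum_{k=0}^n\xi_kz^k .$$
"Root" always means a nonzero root, counted with multiplicity, so $\xi$ may have an atom at $0$. Let $\operatorname{sep}(f_n)$ be the least distance between two roots.

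### Previous results

Michelen and Yakir [MY, Theorem 1.1] assume that $\xi$ is sub-Gaussian, $\mathbb E\xi=0$ and $\mathbb P(\xi=0)=0$. They prove that the distances between roots, multiplied by $n^{5/4}$, converge to a Poisson process with intensity $c_*r^3\,dr$. Conjugate pairs are counted once, as in their proof. They also remark that the centring and the condition at $0$ can be relaxed.

To my knowledge this is the best known result for Kac polynomials. Feng and Yao [FY] have since proved Poisson limits, with locations, for Gaussian analytic functions on compact Riemann surfaces and in the plane. Exact double roots for bounded integer coefficients were studied in [PSZ, FS].

### New results

Put $V(y)=\mathbb E[\xi^2;|\xi|\le y]$. We consider the conditions
$$\text{(G)}\quad \lim_{y\to\infty}\frac{y^2\,\mathbb P(|\xi|>y)}{V(y)}=0,\qquad\qquad \text{(F)}\quad\limsup_{y\to\infty}\frac{y^2\,\mathbb P(|\xi|>y)}{V(y)}<\infty .$$
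Condition (G) describes the domain of attraction of the normal law, and holds whenever $\mathbb E\xi^2<\infty$. Condition (F) defines Feller's class. It holds in the domain of attraction of every stable law, so it allows $\mathbb E|\xi|=\infty$. We assume no centring or symmetry.

To each unordered pair $\{z,z'\}$ of roots in the open upper half-plane, attach the marks
$$x=\tfrac n2\log|zz'|,\qquad \theta=\tfrac12(\arg z+\arg z'),\qquad r=n^{5/4}|z-z'| .$$
Let $\mathcal N_n$ be the resulting point process on $\mathbb R\times[0,\pi]\times[0,\infty)$. Its projection to $r$ is the *gap process*. Convergence of $\mathcal N_n$ means convergence of $\mathbb Ee^{-\mathcal N_n(g)}$ for every bounded continuous $g\ge0$ that vanishes for large $r$. This includes convergence of the gap process.

**Theorem 1.** *Under (G), $\mathcal N_n$ converges to the Poisson process with intensity $\frac1{32\pi}\Gamma(x)\,r^3\,dx\,d\theta\,dr$, where*
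$$\Gamma(x)=\frac{\big(\sinh^3x-x^2(3+x^2)\sinh x+2x^3\cosh x\big)^2}{x^6(\sinh^2x-x^2)^3}.$$
*Moreover,*
$$\mathbb P\big(n^{5/4}\operatorname{sep}(f_n)>r\big)\to e^{-c_*r^4/4},\qquad c_*=\frac1{32}\int_{\mathbb R}\Gamma(x)\,dx .$$

Numerically, $c_*\approx2.18\cdot10^{-4}$. This formula also corrects the one in the arXiv version of [MY]. The radial density given there is not even in $x$, whereas the symmetry $z\mapsto1/z$ forces it to be.

**Theorem 2.** *Assume (F).*

*(a) Every subsequence has a further subsequence along which $\mathcal N_n$ converges to the Cox (conditionally Poisson) process with random intensity $\frac\pi{16}\lambda(x)\,r^3\,dx\,d\theta\,dr$, with $\lambda$ given by (2.6). The variable $\Lambda=\frac{\pi^2}{16}\int_{\mathbb R}\lambda$ satisfies $0<\Lambda<\infty$ almost surely, and along that subsequence*
$$\mathbb P\big(n^{5/4}\operatorname{sep}(f_n)>r\big)\to\mathbb E\,e^{-\Lambda r^4/4}.$$
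*In particular, $n^{5/4}\operatorname{sep}(f_n)$ is bounded away from $0$ and $\infty$ in probability.*

*(b) If $\mathbb P(|\xi|>y)$ is regularly varying with index $-\alpha$, $0<\alpha<2$, then the full sequence converges. The limit depends only on $\alpha$, and $\Lambda$ is an unbounded random variable.*

*(c) The gap process converges to a Poisson process if and only if (G) holds.*

We make no claim outside Feller's class.

### Method and credit

The division of the plane into an inner disc, dyadic annuli and a critical annulus follows [MY]. Differencing with a step chosen by Dirichlet's theorem goes back to Konyagin and Schlag [KS] and to Cook and Nguyen [CN]; here a single difference suffices. Local limit functions driven by stable processes appear in [IKM].

In place of the sub-Gaussian estimates of [MY], we split the coefficients into two groups. If one group makes the function large, the other still supplies anti-concentration. We then prove a local limit theorem in which the values at different angles remain dependent through the largest coefficients.

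Apart from classical facts, we use only the following result.

**Theorem A** ([MY, Theorem 1.3 and Section 2]). *If $\xi$ is non-constant and $\mathbb E\log(1+|\xi|)<\infty$, then almost surely $\sum_{k\ge0}\xi_kz^k$ has no multiple zero in $0<|z|<1$.*

From now on (F) is assumed. Constants $c,C>0$ may depend on the law of $\xi$ and on parameters declared fixed.

## 2. Normalisation and the limit function

Put
$$Q(y)=\mathbb E\min(1,\xi^2/y^2),\qquad \mu(y)=\mathbb E[\xi;|\xi|\le y].$$
We have $Q'(y)=-2V(y)/y^3$ almost everywhere, and (F) gives $V(y)\ge cy^2Q(y)$ for large $y$. Hence there are $\rho\in(0,\frac12]$ and $y_0$ with
$$Q(ty)\le t^{-\rho}Q(y)\qquad(t\ge1,\ y\ge y_0).\tag{2.1}$$
For large real $d$, define $a(d)$ by $Q(a(d))=1/d$. The bound $Q(y)\ge c/y^2$ and a dyadic summation of (2.1) give
$$a(d)\ge c\sqrt d,\qquad \mathbb E\big[|\xi|^{\rho/2};|\xi|>y\big]\le Cy^{\rho/2}Q(y)\quad(y\ge y_0).\tag{2.2}$$
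In particular, Theorem A applies.

If $\mathbb E\xi^2=\infty$, then $\mu(y)^2=o(V(y))$, because $|\mu(y)|\le b+\sqrt{V(y)\mathbb P(|\xi|>b)}$ for every $b>0$. If $\mathbb E\xi^2<\infty$, then $\operatorname{Var}\xi>0$. In both cases, after increasing $y_0$,
$$\mathbb P(|\xi|\le y)V(y)-\mu(y)^2\ge c\,y^2Q(y)\qquad(y\ge y_0).\tag{2.3}$$
Also $n\mu(a(n))^2/a(n)^2\to\beta$, where $\beta=(\mathbb E\xi)^2/\mathbb E\xi^2<1$ if the variance is finite, and $\beta=0$ otherwise.

The probability measures
$$\mathfrak m_n(dy)=n\min(1,y^2)\,\mathbb P\big(|\xi|/a(n)\in dy\big)$$
on $[0,\infty)$ are tight by (2.1). Suppose $\mathfrak m_n\to\mathfrak m$ along a subsequence, and set
$$\sigma^2=\mathfrak m(\{0\})-\beta,\qquad \nu(dy)=\frac{\mathfrak m(dy)}{\min(1,y^2)}\ \text{ on }(0,\infty).$$
We call $(\sigma^2,\nu)$ a *limit pair*. If the variance is finite, then $\mathfrak m=\delta_0$ and $\sigma>0$.

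If $\sigma=0$, then $nQ(ya(n))\to Q_\infty(y):=\int\min(1,\gamma^2/y^2)\,\nu(d\gamma)$. Therefore
$$Q_\infty(1)=1,\qquad Q_\infty(ty)\le t^{-\rho}Q_\infty(y)\quad(t\ge1,\ y>0).\tag{2.4}$$
In particular, $\nu$ has infinite mass in this case.

Let $\Pi=\{(t_i,\gamma_i)\}$ be a Poisson process on $[0,1]\times(0,\infty)$ with intensity $dt\otimes\nu$. Almost surely $\sum\gamma_i^2<\infty$. Let $\omega_i$ be uniform on the unit circle, and let $\mathcal B$ be a complex Brownian motion with $\mathbb E|\mathcal B(1)|^2=1$, all independent. Define the random entire function
$$\mathcal F(w)=\sigma\int_0^1e^{tw}\,d\mathcal B(t)+\sum_i\gamma_i\omega_ie^{t_iw}.$$

Identify $u\in\mathbb C^3$ with the polynomial $P(t)=u_0+u_1t+u_2t^2$, put $|P|=|u|$, and use the pairing $\langle u,X\rangle=\operatorname{Re}\sum u_lX_l$. For real $x$, the characteristic function of $(\mathcal F(x),\mathcal F'(x),\mathcal F''(x))$ given $\Pi$ is
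$$\chi_x(P)=\exp\Big(-\frac{\sigma^2}4\int_0^1|P(t)|^2e^{2xt}dt\Big)\prod_iJ_0\big(\gamma_i|P(t_i)|e^{xt_i}\big),\tag{2.5}$$
where $J_0$ is the Bessel function.

**The event $A$.** If $\sigma=0$, choose an integer $N$ and a number $\varepsilon>0$ that is not an atom of $\nu$. Let $A$ be the event that:

- $\Pi$ has at most $N$ points with $\gamma_i>\varepsilon$;
- each of $[0,\frac15]$, $[\frac25,\frac35]$, $[\frac45,1]$ contains $t_i$ for at least $13$ of these points.

Taking $\varepsilon$ small and then $N$ large makes $\mathbb P(A)$ arbitrarily close to $1$. If $\sigma>0$, let $\varepsilon=\infty$ and $N=0$, and let $A$ be the sure event.

Given one point from each of the three intervals, Lagrange interpolation shows that $|P(t)|\ge c|P|$ at one of them. Since $|J_0(y)|\le C(1+y)^{-1/2}$, we obtain
$$|\chi_x(P)|\le C(1+|P|)^{-13/2}\quad\text{on }A,$$
locally uniformly in $x$. When $\sigma>0$, the Gaussian factor gives the same bound.

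This bound is integrable on $\mathbb C^3$. So almost surely there is a conditional density $p_x(b_0,b_1,b_2)$, jointly continuous in all its variables. On $A$ it is bounded by a deterministic constant for $x$ in a compact set. Define
$$\lambda(x)=\int_{\mathbb C}|b|^4\,p_x(0,0,b)\,db.\tag{2.6}$$
All integrals over complex variables are with respect to area. Multiplying $\mathcal F$ by a positive constant does not change $\lambda$.

## 3. Anti-concentration

Let $d\le n$ be a large real number, and write $a=a(d)$. For $s=x+id\theta$, put
$$F_s(w)=a^{-1}f_n\big(e^{(s+w)/d}\big),\qquad X_s=\big(F_s(0),F_s'(0),F_s''(0)\big).$$
Fix $m$ and $K$, and take points $s_j=x_j+id\theta_j$, $1\le j\le m$, with $|x_j|\le K$. For $X=(X_{s_j})_{j\le m}$ and $u=(P_1,\dots,P_m)\in\mathbb C^{3m}$,
$$\langle u,X\rangle=a^{-1}\sum_k\xi_k\psi_u(k),\qquad \psi_u(k)=\operatorname{Re}\sum_jP_j(k/d)\,e^{s_jk/d}.$$

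Call the tuple *$\kappa$-separated* if the $2m$ points $s_j,\bar s_j$ have mutual distances at least $\kappa$ in $\mathbb C/2\pi id\mathbb Z$. We treat two cases.

- **Separated case:** the tuple is $\kappa$-separated for a fixed $\kappa>0$.
- **Real case:** $m=1$, the angle is arbitrary, and $P_1$ has real coefficients.

**Lemma 3.1.** *In both cases, for large $d$ and every integer interval $I\subset[0,d]$ with $|I|\ge d/4$,*
$$\sum_{k\in I}\psi_u(k)^2\ge cd|u|^2 .$$

*Proof.* Otherwise, take counterexamples with $d\to\infty$, $|u|=1$ and $d^{-1}\sum_I\psi_u^2\to0$. Pass to a subsequence on which $u$ and the $x_j$ converge, and $I/d$ tends to an interval $J$.

In the separated case, $2\psi_u$ is a linear combination of the $6m$ sequences $(k/d)^le^{sk/d}$, where $0\le l\le2$ and $s\in\{s_j,\bar s_j\}$. The coefficient vector has norm $\sqrt2$. We may assume that each difference of two such points $s$, reduced modulo $2\pi id$, either converges or tends to infinity. This divides the points into clusters.

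By Abel summation, normalised inner products between different clusters tend to $0$. Within a cluster they are Riemann sums. Thus the normalised Gram matrix tends to a block diagonal matrix. Each block is the Gram matrix in $L^2(J)$ of functions $t^le^{wt}$ with distinct exponents $w$. It is therefore positive definite, a contradiction.

In the real case, we may assume $d\operatorname{dist}(\theta_1,\pi\mathbb Z)\to y\in[0,\infty]$. Then
$$d^{-1}\sum_I\psi_u^2\to\int_JP_1(t)^2e^{2x_1t}\cos^2(yt)\,dt>0,$$
with $\cos^2$ replaced by $\frac12$ if $y=\infty$. This is again a contradiction. ∎

Define
$$G_d=\big\{\theta:\ \operatorname{dist}(q\theta/2\pi,\mathbb Z)\ge d^{-1/4}\text{ for all integers }1\le q\le d^{1/10}\big\}.$$
Its complement in the circle consists of $O(d^{1/5})$ arcs of total length $O(d^{-3/20})$. Call $\theta$ *good* if $\operatorname{dist}(\theta,G_d)\le1/d$. Good angles are at distance at least $cd^{-1/4}$ from $\pi\mathbb Z$. Put $\tau=1/(20m)$.

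Fix $\varepsilon\in(0,\infty]$ and $N$. Let $\varphi$ be the characteristic function of $\xi$ conditioned on $|\xi|\le\varepsilon a$.

**Lemma 3.2.** *Let $I\subset[0,d]$ be an integer interval with $|I|\ge d/3$, and let $I'$ be $I$ with at most $N$ elements removed. In both cases, for large $d$ and $|u|\le c\sqrt d$,*
$$\prod_{k\in I'}\big|\varphi(\psi_u(k)/a)\big|\le Ce^{-c|u|^\rho}.$$
*In the separated case with all angles good, this holds for $|u|\le d^{1/2+\tau}$.*

*Proof.* Let $\xi',\xi''$ be independent copies of the conditioned variable, and put
$$D(t)=\sqrt{1-|\varphi(t)|^2}=\sqrt2\,\big\|\sin\big(t(\xi'-\xi'')/2\big)\big\|_{L^2}.$$
The function $D$ is even, subadditive and at most $1$. Since $|\varphi|\le e^{-D^2/2}$, it suffices to show
$$\sum_{k\in I}D(\psi_u(k)/a)^2\ge c|u|^\rho\qquad\text{when }|u|\ge C.$$

Restrict the expectation to $|\xi'|,|\xi''|\le y$. By (2.3),
$$D(t)^2\ge c\,t^2y^2Q(y)\qquad(y_0\le y\le\varepsilon a,\ |t|y\le1).\tag{3.1}$$

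We have $|\psi_u(k)|\le C|u|$ on $I$. So by Lemma 3.1, at least $cd$ indices satisfy $|\psi_u(k)|\ge c|u|$. Suppose $C\le|u|\le c_1a$, with $c_1$ small. For these indices we may take $y=a/|\psi_u(k)|$ in (3.1), and (2.1) gives
$$D(\psi_u(k)/a)^2\ge cQ(y)\ge c|u|^\rho/d .$$
Summing proves the claim in this range. The range includes $C\le|u|\le c\sqrt d$, by (2.2).

Now let the angles be good and $c_1a\le|u|\le d^{1/2+\tau}$. Dirichlet's theorem gives $1\le q\le d^{1/10}$ with $\operatorname{dist}(q\theta_j/2\pi,\mathbb Z)\le2d^{-2\tau}$ for all $j$. Together with goodness, this gives
$$cd^{-1/4}\le|e^{s_jq/d}-1|\le Cd^{-2\tau}.$$
We have $\psi_u(k+q)-\psi_u(k)=\psi_{\tilde u}(k)$, where $\tilde P_j(t)=e^{s_jq/d}P_j(t+q/d)-P_j(t)$. Since $q/d\le d^{-9/10}$,
$$cd^{-1/4}|u|\le|\tilde u|\le Cd^{-2\tau}|u| .$$
In particular, $|\psi_{\tilde u}(k)|/a\le Cd^{-\tau}$. Subadditivity, (3.1) with $y=y_0$, and Lemma 3.1 now give
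$$4\sum_{k\in I}D(\psi_u(k)/a)^2\ge\sum_{k,\,k+q\in I}D(\psi_{\tilde u}(k)/a)^2\ge\frac{cd|\tilde u|^2}{a^2}\ge c\sqrt d\ge c|u|^\rho.\qquad∎$$

Esseen's inequality says that a random vector in $\mathbb R^p$ with characteristic function $\chi$ lies in a given cube of side $1/R$ with probability at most $C_pR^{-p}\int_{|u|\le R}|\chi|$. Cover a box $B$ by cubes. Lemma 3.2 then shows that each vector below lies in $B$ with probability at most $C\operatorname{vol}(B)$.

- **(S1)** $X$, or any subset of its coordinates, for a $\kappa$-separated tuple with good angles, if the sides of $B$ are at least $d^{-1/2-\tau}$.
- **(S2)** $(F_s(0),F_s'(0))$, for $\operatorname{dist}(\theta,\pi\mathbb Z)\ge1/d$, if the sides are at least $d^{-1/2}$.
- **(S3)** $(\operatorname{Re}F_s(0),\operatorname{Re}F_s'(0))$, for any $\theta$, if the sides are at least $d^{-1/2}$.

These bounds hold conditionally on all coefficients with $k\le d/2$, or on all those with $k>d/2$. We may also condition on the positions and values of the coefficients with $|\xi_k|>\varepsilon a$, provided there are at most $N$ of them.

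## 4. Where close pairs occur

Write $\|F\|=\sup_{|w|\le1/2}|F(w)|$. We use centres $s=x+id\theta$ of two types:

- *interior* centres, with $d\le n$ and $-2\le x\le-1$;
- *critical* centres, with $d=n$ and $|x|\le K$.

Constants for interior centres do not depend on $K$. For both types, $|e^{(s+w)k/d}|\le Ce^{-k/(4d)}$ when $|w|\le\frac34$ and $0\le k\le n$.

Split the coefficients as
$$\xi_k=\mu(a)+\xi_k1_{|\xi_k|>a}+\big(\xi_k1_{|\xi_k|\le a}-\mu(a)\big).$$
Correspondingly, $F_s=\Delta+R_0+(R_1+R_2)$, where $R_1$ contains the centred terms with $k\le d/2$ and $R_2$ contains the other centred terms. Then $\|R_0\|\le CS_d$, where
$$S_d=a^{-1}\sum_k|\xi_k|1_{|\xi_k|>a}\,e^{-k/(4d)} .$$
Note that $S_d$ does not depend on $s$. By (2.2) and subadditivity of $t^{\rho/2}$, we have $\mathbb ES_d^{\rho/2}\le C$.

For $|w|=\frac34$, the summands of $R_1(w)$ and $R_2(w)$ are independent, centred and uniformly bounded. Their total variance is at most $CdQ(a)=C$. Rosenthal's inequality and Cauchy's formula therefore bound $\mathbb E\|R_1\|^6$ and $\mathbb E\|R_2\|^6$. Thus
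$$\mathbb P(S_d>t)\le Ct^{-\rho/2},\qquad \mathbb P(\|R_l\|>t)\le Ct^{-6}\quad(l=1,2).\tag{4.1}$$

Put $W=\max(\|R_1\|,\|R_2\|)$. Let $T$ be the event that $F_s$ has at least two zeros in $|w|\le\delta$.

**Lemma 4.1.** *Let $d$ be large, $\delta$ sufficiently small and $M\ge1$. On $T$ we have $\|F_s\|\le C(S_d+W)$. Moreover,*
$$\mathbb P(T,\ S_d\le M)\le\begin{cases}CM^4\delta^6&\text{if $\theta$ is good and }\delta\ge d^{-11/40},\\ CM^4\delta^6&\text{if }\operatorname{dist}(\theta,\pi\mathbb Z)\ge1/d\text{ and }\delta\ge d^{-1/4},\\ CM^2\delta^3&\text{if }\delta\ge d^{-1/4}.\end{cases}$$
*In the first case, also $\mathbb P(T,\ S_d\le M,\ W>M)\le CM^{-2}\delta^6$.*

*Proof.* We first show
$$\|\Delta\|\le C\big(|\Delta(0)|+|\Delta'(0)|\big).\tag{4.2}$$
Take $|\theta|\le\pi$. The function $\Delta$ is a constant multiple of
$$E(w)=\sum_{k=0}^ne^{(s+w)k/d}=\frac{1-e^{(n+1)(s+w)/d}}{1-e^{(s+w)/d}}.$$
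If $|s|\ge1$, the denominator has modulus comparable to $|s|/d$ on $|w|\le\frac12$. There are three cases.

- At an interior centre, the numerator has modulus in $[1-e^{-1/2},2]$. Hence $\|E\|\le C|E(0)|$.
- At a critical centre with $|s|\ge1$, the numerator is bounded, and the moduli of its value and its derivative at $0$ sum to at least $1$. Hence $\|E\|\le Cn/|s|\le C'(|E(0)|+|E'(0)|)$.
- At a critical centre with $|s|<1$, we have $\operatorname{Re}E(0)\ge cn$ and $\|E\|\le Cn$.

This proves (4.2).

On $T$, write $F_s=(w-w_1)(w-w_2)G$ with $|w_i|\le\delta\le\frac14$. The maximum principle gives $\|G\|\le16\|F_s\|$, so
$$|F_s(0)|\le C\delta^2\|F_s\|,\qquad|F_s'(0)|\le C\delta\|F_s\|.\tag{4.3}$$
Combining this with (4.2) and Cauchy's estimate gives $\|F_s\|\le C\delta\|F_s\|+C(S_d+W)$. For small $\delta$, this is the first assertion.

Consider the first case of the probability bound. By (4.3) and (S1), the event $\{T,\ S_d\le M,\ W\le M\}$ has probability at most $CM^4\delta^6$.

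Now let $t\ge M$. On $\{T,\ S_d\le M,\ t<W\le2t\}$ we have $|F_s(0)|\le Ct\delta^2$, $|F_s'(0)|\le Ct\delta$, and $\|R_l\|>t$ for some $l\in\{1,2\}$. Condition on the coefficients in $R_l$ and apply (S1). By (4.1), this event has probability at most $Ct^{-6}\cdot t^4\delta^6$. Summing over $t=M,2M,4M,\dots$ proves both claims for the first case.

The other two cases follow in the same way from (S2) and (S3). With (S3), the box has volume $Ct^2\delta^3$. ∎

From now on, write
$$\eta=n^{-1/4},\qquad\Phi(s)=f_n(e^{s/n})/a(n).$$

**Proposition 4.2.** *Fix $L\ge1$. There is a function $e_L(M)$, tending to $0$ as $M\to\infty$, such that the following holds with probability at least $1-e_L(M)-o(1)$. Every pair of roots at distance at most $Ln^{-5/4}$ has the form $e^{(s_*\pm w_0)/n}$, where $|w_0|\le L\eta$, $s_*=x+in\theta$, and*
$$|x|\le M,\qquad\theta\in G_n,\qquad\sup_{|w|\le1/4}|\Phi(s_*+w)|\le M,\qquad M^{-1}\le|\Phi''(s_*)|\le M.$$

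*Proof.* Call such pairs *close*.

*Step 1: dyadic annuli.* Let $d_0\le d\le n$ with $d_0$ large, and put $\ell=\min(n/d,d^{1/50})$. Consider a close pair with one root in the annulus $-2\le d\log|z|\le-1$. In the coordinate $s=d\log z$, its roots are at distance at most
$$2Ldn^{-5/4}\le2Ld^{-1/4}\ell^{-5/4}.$$
Divide the annulus into three parts according to the angle. In each part take a maximal $\delta/2$-separated set of centres, and apply Lemma 4.1 with $M=\ell$. The union bounds on $\{S_d\le\ell\}$ are as follows.

| Angles | $\delta$ | Number of centres | Total probability |
|---|---|---|---|
| in $G_d$ | $4Ld^{-1/4}\ell^{-5/4}$ | $Cd\,\delta^{-2}$ | $C\ell^{-1}$ |
| within $1/d$ of $\pi\mathbb Z$ | $4Ld^{-1/4}$ | $C\delta^{-2}$ | $C\ell^2d^{-1/4}$ |
| all others | $4Ld^{-1/4}$ | $Cd^{17/20}\delta^{-2}$ | $C\ell^4d^{-3/20}$ |

Each total is $O(\ell^{-1})$. By (4.1), such a pair exists with probability at most $C\ell^{-\rho/2}$.

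Let $K$ be a power of $2$, and sum over $d=2^{-j}n\in[d_0,n/K]$. The probability that a close pair has a root in $e^{-1/d_0}\le|z|\le e^{-K/n}$ is at most $C(d_0^{-\rho/100}+K^{-\rho/2})$.

*Step 2: the inner disc and the exterior.* Fix $d_0$. Almost surely $f_n$ converges locally uniformly in the unit disc to the infinite series, and its order of vanishing at $0$ is eventually constant. By Theorem A and Hurwitz's theorem, for large $n$ no close pair has a root in $|z|\le e^{-1/d_0}$.

The polynomial $z^nf_n(1/z)$ has the same law as $f_n$, and inversion decreases distances in $|z|\ge1$. So the same estimates cover $|z|\ge e^{K/n}$. Choosing $d_0$ and $K$ large, we may assume that all close pairs have $|x|\le K$.

*Step 3: the critical annulus.* Take $d=n$ and $\delta=4L\eta$, and cover the possible midpoints $s_*$ by three sets of centres as in Step 1. Fix a large $M_1$. The event $S_n>M_1$ has probability at most $CM_1^{-\rho/2}$. Work on its complement.

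By Lemma 4.1, a close pair with $\theta\notin G_n$ has probability $o(1)$. There are $O(n\eta^{-2})=O(\eta^{-6})$ centres with angle in $G_n$. Hence, outside an event of probability $CM_1^{-2}$, every such centre at which $T$ holds satisfies $\|F_s\|\le CM_1$. This gives the required upper bounds on $\Phi$ and $\Phi''$.

Finally, suppose $|\Phi''(s_*)|\le1/M$, and factor $F_s=(w-w_1)(w-w_2)G$ at a nearby centre. Then $\Phi''(s_*)=2G(0)+O(M_1\eta)$. For large $n$, it follows that
$$|F_s(0)|\le C\eta^2/M,\qquad|F_s'(0)|\le C\eta/M.$$
By (S1), this happens at some centre with probability at most $CM^{-4}$. Taking $M_1$ and then $M$ large completes the proof. ∎

In particular, with probability tending to $1$, every close pair lies in the open upper half-plane or is the conjugate of such a pair.

## 5. A local limit theorem

In Sections 5 and 6, $d=n$, and $n$ runs along a subsequence with limit pair $(\sigma^2,\nu)$. Fix an event $A$ as in Section 2. Let $A_n$ be the same event for the points $(k/n,|\xi_k|/a(n))$. Put
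$$Z(s)=\big(\eta^{-2}\Phi(s),\ \eta^{-1}\Phi'(s),\ \Phi''(s)\big).$$

Call $(\theta_1,\dots,\theta_m)\in(0,\pi)^m$ *generic* if:

- $2\pi,\theta_1,\dots,\theta_m$ are rationally independent;
- $\inf_{q\ge1}q^2\operatorname{dist}(q\theta_j/2\pi,\mathbb Z)>0$ for each $j$.

Almost every tuple is generic. For a generic tuple and large $n$, every angle within $1/n$ of some $\theta_j$ lies in $G_n$.

**Lemma 5.1.** *Fix real $x_j$ and a generic tuple of angles, and put $s_j=x_j+in\theta_j$. For $H_j\in C_c(\mathbb C^3)$,*
$$\eta^{-6m}\,\mathbb E\Big[1_{A_n}\prod_jH_j(Z(s_j))\Big]\to\mathbb E\Big[1_A\prod_j\int_{\mathbb C^3}H_j(b_0,b_1,b_2)\,p_{x_j}(0,0,b_2)\,db\Big].\tag{5.1}$$
*If $\mathcal K\subset\mathbb C^3$ is compact and $M_n\to\infty$, then*
$$\mathbb P\big(A_n,\ Z(s_j)\in\mathcal K\text{ for all }j,\ \max_j\|F_{s_j}\|>M_n\big)=o(\eta^{6m}).\tag{5.2}$$

*Proof.* We first show that, for fixed $u$,
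$$\mathbb E\big[1_{A_n}e^{i\langle u,X\rangle}\big]\to\mathbb E\Big[1_A\prod_j\chi_{x_j}(P_j)\Big].\tag{5.3}$$

The event $A$ depends on four counts of points with $\gamma>\varepsilon$: those in each of the three intervals, and those elsewhere. Let $G(t,y)=1$ for $y\le\varepsilon$. For $y>\varepsilon$, let $G$ be an arbitrary unimodular constant on each of these four $t$-sets. Write $Y_k=\xi_k/a(n)$, $\mu_n=\mu(a(n))/a(n)$ and $\psi_k=\psi_u(k)$. Then
$$\mathbb E\big[e^{i\psi_kY_k}G(k/n,|Y_k|)\big]=1+i\psi_k\mu_n+\mathbb E\,U_k(Y_k),$$
where
$$U_k(y)=e^{i\psi_ky}G(k/n,|y|)-1-i\psi_ky1_{|y|\le1}.$$
Here $|\mu_n|\le n^{-1/2}$ and $|U_k(y)|\le C\min(1,y^2)$, so $\mathbb EU_k(Y_k)=O(1/n)$. Also $\sum_k\psi_k=O(1)$, by Abel summation. Hence the logarithm of the product over $k$ equals
$$\sum_k\mathbb E\,U_k(Y_k)+\tfrac12\mu_n^2\sum_k\psi_k^2+o(1).\tag{5.4}$$

Put $r_j(t)=|P_j(t)|e^{x_jt}$ and $v=\frac12\sum_j\int_0^1r_j^2$. By Weyl's theorem, the points $(k/n,e^{ik\theta_1},\dots,e^{ik\theta_m})$ become equidistributed. Therefore $n^{-1}\sum\psi_k^2\to v$.

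Likewise, the uniformly bounded functions $n^{-1}\sum_kU_k(y)/\min(1,y^2)$ converge to $U(|y|)$, where
$$U(y)=\frac1{\min(1,y^2)}\int_0^1\Big(G(t,y)\prod_jJ_0(yr_j(t))-1\Big)dt,\qquad U(0)=-v/2 .$$
The convergence is uniform on bounded sets, by equicontinuity on each interval cut out by $\pm1$ and $\pm\varepsilon$. The function $U$ is bounded, and continuous except possibly at $\varepsilon$. So (5.4) tends to
$$\int U\,d\mathfrak m+\frac{\beta v}2=-\frac{\sigma^2v}2+\iint\Big(G(t,y)\prod_jJ_0(yr_j(t))-1\Big)dt\,\nu(dy).$$
By (2.5) and the exponential formula for Poisson processes, the exponential of this number is
$$\mathbb E\Big[\prod_iG(t_i,\gamma_i)\prod_j\chi_{x_j}(P_j)\Big].$$
Thus $X$ and the four integer counts converge jointly in law. This proves (5.3).

Condition on the coefficients with $|\xi_k|>\varepsilon a(n)$. Lemma 3.2 then bounds the left side of (5.3) by $Ce^{-c|u|^\rho}$ for $|u|\le n^{1/2+\tau}$.

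Let $\Upsilon$ be an independent vector in $\mathbb C^{3m}$ with a Schwartz density, whose characteristic function is supported in the unit ball. Put $X'=X+n^{-1/2-\tau}\Upsilon$. By Fourier inversion and dominated convergence, the density of the measure $\mathbb P(A_n,\,X'\in\cdot)$ converges uniformly to the bounded continuous function $\mathbb E[1_A\prod_jp_{x_j}]$. A change of variables gives (5.1) with $X'$ in place of $X$.

The probability that $|\Upsilon|>n^{\tau/2}$ is smaller than any power of $1/n$. Off that event, replacing $X'$ by $X$ moves the rescaled vector by at most $n^{-\tau/2}$. By uniform continuity, this changes $\prod H_j$ by $o(1)$. It does so only when the rescaled $X'$ lies in a fixed compact set, which on $A_n$ has probability $O(\eta^{6m})$. This proves (5.1).

For (5.2), split $F_{s_j}$ into the sums over $k\le n/2$ and $k>n/2$. The norm of each sum is tight: its random part is controlled by (4.1), and its deterministic part is $\mu_n$ times a bounded geometric sum. On the event in (5.2), one of these $2m$ norms exceeds $M_n/2$, which has probability $o(1)$. Condition on that half of the coefficients and on the coefficients exceeding $\varepsilon a(n)$ in modulus. Then (S1) supplies the factor $O(\eta^{6m})$. ∎

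## 6. Convergence to the Cox process

Give each pair in $\mathcal N_n$ the additional mark $b=\Phi''(s_*)$, where $s_*=x+in\theta$. Fix a continuous function $h$ with values in $[0,1]$ and compact support in
$$\mathbb R\times[0,\pi]\times[0,\infty)\times(\mathbb C\setminus\{0\}).$$
Put
$$I(h)=\frac\pi{16}\int h(x,\theta,r,b)\,|b|^4p_x(0,0,b)\,r^3\,db\,dx\,d\theta\,dr .$$
On $A$, this is bounded by a deterministic constant.

Let $M_n\to\infty$ with $M_n\le\log n$; the sequence is chosen below. Call a pair *retained* if $\theta\in G_n$ and $\sup_{|w|\le1/4}|\Phi(s_*+w)|\le M_n$. Let $\Sigma_m$ be the sum, over ordered $m$-tuples of distinct retained pairs, of the product of their values of $h$.

**Lemma 6.1.** *If $M_n\to\infty$ slowly enough, then for every $m$,*
$$\mathbb E[1_{A_n}\Sigma_m]\to\mathbb E[1_AI(h)^m].$$

*Proof.* *Step 1: an integral formula.* For a retained pair with $h\ne0$, factor
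$$\Phi(s_*+w)=(w^2-w_0^2)G(w),\qquad 2|w_0|=\eta r\,(1+O(1/n)).$$
The maximum principle and Cauchy's estimates give
$$G(w)=b/2+O\big(M_n(|w|+\eta^2)\big)\qquad(|w|\le\tfrac18).\tag{6.1}$$
Since $|b|\ge c$, the function $\Phi$ has no other zero within $c/M_n$ of $s_*$. So the midpoints of distinct retained pairs with $h\neq0$ are at least $c'/M_n$ apart.

Fix a continuous probability density $\Theta$ supported in the unit disc. Define
$$Y(s)=\sum_{\text{retained pairs}}h(x,\theta,r,b)\,\Theta\big((s_*-s)/\eta\big).$$
For large $n$, at most one term is nonzero. Two points $s$ that see the same pair are at most $2\eta$ apart. Two points that see different pairs are more than $M_n^{-2}$ apart. Writing $s_j=x_j+in\theta_j$ and using $n\eta^{-2}=\eta^{-6}$, we get the exact identity
$$\mathbb E[1_{A_n}\Sigma_m]=\int1_{\{|s_i-s_j|\ge M_n^{-2}\ \forall i\ne j\}}\ \eta^{-6m}\,\mathbb E\Big[1_{A_n}\prod_jY(s_j)\Big]\prod_jdx_j\,d\theta_j .\tag{6.2}$$
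The integrand vanishes unless the $x_j$ lie in a fixed bounded interval and the $\theta_j$ are good angles in $(0,\pi)$.

*Step 2: the local model.* For $b_2\ne0$, let $\zeta_1,\zeta_2$ be the zeros of $b_0+b_1\zeta+b_2\zeta^2/2$, and set
$$H_{x,\theta}(b_0,b_1,b_2)=h\big(x,\theta,|\zeta_1-\zeta_2|,b_2\big)\,\Theta\big((\zeta_1+\zeta_2)/2\big).$$
Extended by zero, this function lies in $C_c(\mathbb C^3)$.

By (6.1), there is a compact set $\mathcal K\subset\{b_2\ne0\}$, depending only on $h$, such that $Y(s)\ne0$ implies $Z(s)\in\mathcal K$ for large $n$. Enlarge $\mathcal K$ to contain the supports of all the $H_{x,\theta}$.

Fix $x$ and a generic $\theta$, and let $s=x+in\theta$. On $\{\|F_s\|\le M_n\}$ we have, with a deterministic $o(1)$,
$$|Y(s)-H_{x,\theta}(Z(s))|\le o(1)\,1_{\{Z(s)\in\mathcal K\}}.\tag{6.3}$$
Indeed, both terms vanish when $Z(s)\notin\mathcal K$. By compactness, it suffices to consider sequences with $Z(s)\to(b_0,b_1,b_2)\in\mathcal K$. Since $M_n\eta\to0$, Taylor's formula gives
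$$\eta^{-2}\Phi(s+\eta\zeta)\to b_0+b_1\zeta+b_2\zeta^2/2$$
locally uniformly in $\zeta\in\mathbb C$. By Hurwitz's theorem, any large fixed disc eventually contains exactly two zeros, and they tend to $\zeta_1,\zeta_2$. The corresponding pair is retained. So both terms in (6.3) tend to $H_{x,\theta}(b_0,b_1,b_2)$.

*Step 3: domination.* By (S1), there are finite constants $C(m,\kappa)$ such that
$$\mathbb P\big(A_n,\ Z(s_j)\in\mathcal K\text{ for all }j\big)\le C(m,\kappa)\,\eta^{6m}$$
for all $\kappa$-separated tuples with good angles in the relevant $x$-range. After enlarging the constants, this holds for all $n$. Choose $M_n$ to grow so slowly that, for each $m$, eventually $C(m,M_n^{-2})\le\sqrt n$.

Points with good angles in $(0,\pi)$ are far from all the conjugate points, so only the distances $|s_i-s_j|$ matter for separation. The region where some $|s_i-s_j|<1$ has measure $O(1/n)$, and contributes $O(n^{-1/2})$ to (6.2). Elsewhere the integrand is uniformly bounded.

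*Step 4: the limit.* By (6.3) and Lemma 5.1, the integrand converges at every point with generic angles. Dominated convergence shows that (6.2) tends to
$$\mathbb E\Big[1_A\Big(\int H_{x,\theta}(b_0,b_1,b_2)\,p_x(0,0,b_2)\,db_0\,db_1\,db_2\,dx\,d\theta\Big)^m\Big].$$
For fixed $b_2$, write the quadratic as $\frac{b_2}2\big((\zeta-\zeta_*)^2-y\big)$ with $\zeta_*,y\in\mathbb C$. Then
$$db_0\,db_1=\tfrac14|b_2|^4\,d\zeta_*\,dy .$$
The distance between the zeros is $r=2|y|^{1/2}$, and area measure in $y$ pushes forward to $\frac\pi4r^3dr$. Since $\int\Theta=1$, the inner integral equals $I(h)$. ∎

The partial sums of $\sum_m(-1)^m\Sigma_m/m!$ alternately bound $\prod_{\text{retained}}(1-h)$ from above and below. Since $I(h)$ is bounded on $A$, Lemma 6.1 gives
$$\mathbb E\Big[1_{A_n}\prod_{\text{retained}}(1-h)\Big]\to\mathbb E\big[1_Ae^{-I(h)}\big].\tag{6.4}$$

**Removing the cutoffs.** Let $g(x,\theta,r)\ge0$ be bounded and continuous, and vanish for $r>L$. Put $h=1-e^{-g}$. Choose compactly supported continuous functions $0\le h_M\uparrow h$ with $h_M=h$ on $\{|x|\le M,\ M^{-1}\le|b|\le M\}$.

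By Proposition 4.2, (6.4), and $\mathbb P(A_n)\to\mathbb P(A)$,
$$\limsup_n\big|\mathbb Ee^{-\mathcal N_n(g)}-\mathbb Ee^{-I(h_M)}\big|\le e_L(M)+2\,\mathbb P(A^c).$$
Let $\mathbb P(A^c)\to0$, and then let $M\to\infty$. Monotone convergence gives
$$\mathbb Ee^{-\mathcal N_n(g)}\to\mathbb Ee^{-I(h)}=\mathbb E\exp\Big(-\frac\pi{16}\int(1-e^{-g})\,\lambda(x)\,r^3\,dx\,d\theta\,dr\Big).\tag{6.5}$$

The same argument gives $|\mathbb Ee^{-I(h)}-\mathbb Ee^{-I(h_M)}|\le e_L(M)$, uniformly in $g$. Take $g=tg_0(r)$ with $g_0\not\equiv0$, let $h_M$ be $h$ times a fixed cutoff, and let $t\downarrow0$. The first expectation tends to $\mathbb P(\Lambda<\infty)$, and the second tends to $1$. Since $M$ is arbitrary, $\Lambda<\infty$ almost surely.

## 7. The variable $\Lambda$

**Lemma 7.1.** *For every limit pair, $\Lambda>0$ almost surely.*

*Proof.* By joint continuity, it suffices to find $x$ with $p_x(0,0,0)>0$. If $\sigma>0$, the nondegenerate Gaussian component makes $p_x$ positive everywhere.

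Let $\sigma=0$. For integers $R\ge1$, choose $b_R$ with $Q_\infty(b_R)=R$. By (2.4), $b_R\ge R^{-1/\rho}$. Put
$$\Xi_R=b_R^{-1}\sum_{t_i\le R^{-1/2}}\gamma_i\omega_ie^{-Rt_i}\big(1,Rt_i,(Rt_i)^2\big).$$
Let $\tilde\chi_R$ be its characteristic function given $\Pi$, and write $y(v)=|P(v)|e^{-v}$. For $l=1,2$,
$$-\log\mathbb E\big[\tilde\chi_R(P)^l\big]=\frac1R\int_0^{\sqrt R}\!\!\int\Big(1-J_0\big(\gamma y(v)/b_R\big)^l\Big)\nu(d\gamma)\,dv\asymp\frac1R\int_0^{\sqrt R}Q_\infty\big(b_R/y(v)\big)\,dv,$$
because $1-J_0(t)^l\asymp\min(1,t^2)$.

By (2.4), $Q_\infty(b_R/y)/R$ is at least $y^\rho$ for $y\ge1$, and at most $y^\rho$ for $y\le1$. We have $y(v)\ge c|P|$ on a subset of $[0,1]$ of measure at least $c$. Also $y(v)\le e^{-v/2}$ when $|P|$ is small. Hence, uniformly in $R$:

- $\mathbb E[\tilde\chi_R(P)^2]\le Ce^{-c|P|^\rho}$;
- $\mathbb E\tilde\chi_R(P)>0$ for all $P$, and $\mathbb E\tilde\chi_R(P)\ge c$ for $|P|\le c$.

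By Minkowski's inequality, $B_R=\int(1+|P|)|\tilde\chi_R(P)|\,dP$ satisfies $\mathbb EB_R^2\le C$. By Fourier inversion, the conditional density $\tilde p_R$ of $\Xi_R$ is bounded by $B_R$, is $B_R$-Lipschitz, and satisfies $\mathbb E\tilde p_R(0)\ge c$. The Paley–Zygmund and Markov inequalities now give $c_0>0$ such that the event
$$E_R=\{\tilde p_R>0\text{ on the ball of radius }c_0\text{ about }0\}$$
has probability at least $c_0$ for every $R$.

Thus $\mathbb P(\limsup E_R)\ge c_0$. The event $E_R$ depends only on the points with $t_i\le R^{-1/2}$. By Kolmogorov's zero–one law, almost surely infinitely many $E_R$ occur.

The vector $b_R^{-1}(\mathcal F,R\mathcal F',R^2\mathcal F'')(-R)$ is the sum of $\Xi_R$ and a conditionally independent remainder. The conditional second moment of the remainder is at most
$$CR^{4+2/\rho}e^{-2\sqrt R}\sum_i\gamma_i^2\to0 .$$
So for large $R$, the remainder lies in the ball of radius $c_0$ with positive conditional probability. On $E_R$, the convolution formula then gives $p_{-R}(0,0,0)>0$. ∎

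**Lemma 7.2.** *Let $(\sigma^2,\nu)$ be a limit pair with $\nu\ne0$. For every $C_0$ there is $\vartheta\in(0,1)$ such that the variable $\Lambda$ built from $(\vartheta\sigma^2,\vartheta\nu)$ exceeds $C_0$ with positive probability.*

*Proof.* By scaling $\mathcal F$, we may assume $1\in\operatorname{supp}\nu$. Fix $v\in(\frac13,\frac12)$, and consider the trinomial
$$\mathcal T(w)=1+Be^{vw}+e^{i\phi}e^w .$$
The map $(x,\phi,B)\mapsto(\mathcal T(x),\mathcal T'(x))$, from $\mathbb R^2\times\mathbb C$ to $\mathbb C^2$, vanishes at
$$x_0=\log\frac v{1-v}\in(-1,0),\qquad\phi=0,\qquad B_0=-v^{-v}(1-v)^{-(1-v)}.$$
At this point $\mathcal T''(x_0)=v$. The map is a local diffeomorphism, since it is an invertible affine function of $(e^{x+i\phi},Be^{vx})$. Its derivative near this point is bounded by an absolute constant. Note that $1<|B_0|<2$, and that $|B_0|\to2$ as $v\to\frac12$.

For small $\epsilon>0$, consider the event that:

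- $\Pi$ has exactly four points with $\gamma>\frac12$, lying within $\epsilon$ of $(0,1)$, $(v,1)$, $(v,1)$, $(1,1)$ respectively;
- $\vartheta\sigma^2+\sum_{\gamma_i\le1/2}\gamma_i^2\le\epsilon^2$.

For small $\vartheta$ this event has positive probability, by independence and Markov's inequality. Fix such a $\Pi$, and label the four points $1,\dots,4$.

We will only use the moduli of $\mathcal F$ and its derivatives, so by rotation invariance we may take $\omega_1=1$. With conditional probability at least $\frac12$, the Gaussian part and the other points together contribute $O(\epsilon)$ uniformly on $|w|\le2$. Condition on such a contribution.

Write $\omega_4=e^{i\phi}$. Near $B_0$, use $B=\omega_2+\omega_3$ as a local coordinate for $(\omega_2,\omega_3)$. In this coordinate, Haar measure has density
$$\frac1{2\pi^2|B|\sqrt{4-|B|^2}} .$$

If $\epsilon$ is small in terms of $v$, the map $(x,\phi,B)\mapsto(\mathcal F(x),\mathcal F'(x))$ is $C^1$-close to the trinomial map near $(x_0,0,B_0)$. By the inverse function theorem, it has a zero close to that point. Near this zero the map is Lipschitz with an absolute constant, and $\frac14\le|\mathcal F''(x)|\le1$. Consequently, for all small $\delta$,
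$$\int_{-1}^1\mathbb P\Big(|(\mathcal F(x),\mathcal F'(x))|\le\delta,\ \tfrac14\le|\mathcal F''(x)|\le1\ \Big|\ \Pi\Big)dx\ge\frac{c\,\delta^4}{\sqrt{2-|B_0|}},$$
with $c$ absolute.

Divide by $\delta^4$ and let $\delta\to0$. Continuity of $p_x$ gives $\Lambda\ge c'(2-|B_0|)^{-1/2}$, with $c'$ absolute. This exceeds $C_0$ when $v$ is close enough to $\frac12$. ∎

## 8. Proofs of the theorems

**Proof of Theorem 2(a).** Every subsequence has a further subsequence along which $\mathfrak m_n$ converges. Along it, (6.5) gives the Cox limit. Section 6 and Lemma 7.1 give $0<\Lambda<\infty$.

By Proposition 4.2, the event $n^{5/4}\operatorname{sep}(f_n)>r$ agrees, up to probability $o(1)$, with the event that the gap process has no point in $[0,r]$. The latter probability tends to $\mathbb Ee^{-\Lambda r^4/4}$. Every subsequential limit law is therefore carried by $(0,\infty)$, which gives the last assertion. ∎

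**Proof of Theorem 1.** Under (G), for each fixed $y\in(0,1]$,
$$n\,\mathbb P(|\xi|>ya(n))=o\big(nQ(ya(n))\big)=o(y^{-2}).$$
Hence $\mathfrak m_n\to\delta_0$, so $\nu=0$ and $\sigma>0$. By scale invariance of $\lambda$, take $\sigma=1$.

The vector $(\mathcal F,\mathcal F',\mathcal F'')(x)$ is then complex Gaussian with covariance matrix $\big(\int_0^1t^{j+l}e^{2xt}dt\big)_{0\le j,l\le2}$. Its leading principal minors of orders $2$ and $3$ are
$$D_2=\frac{e^{2x}(\sinh^2x-x^2)}{4x^4},\qquad D_3=\frac{e^{3x}\big(\sinh^3x-x^2(3+x^2)\sinh x+2x^3\cosh x\big)}{16x^9}.$$
(The second determinant also appears in [MY].) We have $p_x(0,0,b)=\pi^{-3}D_3^{-1}\exp(-|b|^2D_2/D_3)$, so
$$\lambda(x)=\frac{2D_3^2}{\pi^2D_2^3}=\frac{\Gamma(x)}{2\pi^2}.$$
This is deterministic, and the theorem follows from Theorem 2(a). ∎

**Proof of Theorem 2(b).** Karamata's theorem gives $V(y)\sim\frac\alpha{2-\alpha}y^2\,\mathbb P(|\xi|>y)$. So $\mathfrak m_n$ converges along the full sequence, with
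$$\sigma=0,\qquad\nu\big((y,\infty)\big)=(1-\tfrac\alpha2)\,y^{-\alpha}.$$
Each $\vartheta\nu$ is a dilation of $\nu$, and therefore gives the same law of $\Lambda$. By Lemma 7.2, $\Lambda$ is unbounded. ∎

**Proof of Theorem 2(c).** Sufficiency is Theorem 1. Conversely, suppose the gap process converges to a Poisson process. By uniqueness of Laplace transforms, a mixed Poisson variable is Poisson only if its parameter is constant. So there is one finite constant that equals $\Lambda$ almost surely for every limit pair.

Suppose (G) fails. Then the variance is infinite, and there are $y_j\to\infty$ with $\mathbb P(|\xi|>y_j)\ge cQ(y_j)$. For $n_j=\lfloor1/Q(y_j)\rfloor$ we have $a(n_j)\le y_j$, and hence
$$n_j\,\mathbb P(|\xi|>a(n_j))\ge c/2 .$$
After passing to a subsequence, $(n_j)$ thus has a limit pair $(\sigma^2,\nu)$ with $\nu\ne0$.

Fix $\vartheta\in(0,1)$, and put $n_j'=\lfloor\vartheta n_j\rfloor$ and $t_j=a(n_j')/a(n_j)$. By (2.1), $(n_j'/n_j)^{1/\rho}\le t_j\le1$, so we may assume $t_j\to t>0$. For bounded continuous $g$,
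$$\int g\,d\mathfrak m_{n_j'}=\frac{n_j'}{n_j}\int g(y/t_j)\,\frac{\min(1,y^2/t_j^2)}{\min(1,y^2)}\,\mathfrak m_{n_j}(dy).$$
It follows that $(n_j')$ has a limit pair whose function $\mathcal F$ is $1/t$ times the one built from $(\vartheta\sigma^2,\vartheta\nu)$. Hence, for every $\vartheta$, the variable $\Lambda$ built from $(\vartheta\sigma^2,\vartheta\nu)$ equals the same finite constant. This contradicts Lemma 7.2. ∎
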